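\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{itheorem}{Theorem}
\newtheorem{iproblem}[itheorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\oT}{\overline{\mathscr{T}}}
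\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\aff}{aff}

\begin{document}
\title[Superpotentials and limits of slices]{Sharp regularity of the superpotentials and limits of slices of tropical currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the two continuity theorems of Babaee and Dinh on tropical currents. On a smooth projective toric variety, the superpotential of a positive tropical $(q,q)$-current is either unbounded or H\"older continuous with exponent exactly $1/(q+1)$, and the recession cones decide which case occurs. The slice by a complex submanifold is locally continuous, along sequences converging together with their supports, if and only if the submanifold and the support share no analytic germ of excess dimension. The second statement follows from two results on arbitrary positive closed currents: a continuity theorem under Catlin's property $(P)$, and a description of all possible limits of slices.
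\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\sT$ be a positive closed current of bidimension $(p,p)$ on a complex manifold of dimension $d=p+q$. Federer's theory \cite{Fed} slices $\sT$ by almost every fibre of a submersion, but a hypothesis is needed to intersect $\sT$ with a prescribed submanifold or with another current. For products with $(1,1)$-currents, such hypotheses were found by Bedford--Taylor, Demailly and Forn\ae ss--Sibony; see \cite{Dem,FS}. In higher bidegree, Dinh and Sibony developed superpotentials and densities \cite{DS09,DS10,DS18}, and integrability criteria were later given by Nguy\^en and by Ahn; see \cite{Ahn25}.
\vskip 2mm
A product that exists need not depend continuously on its factors. Babaee and Dinh \cite{BD} studied this question for the \emph{tropical current} $\sT_\cC$ of a tropical cycle $\cC\subseteq\R^d$, and for its extension by zero $\oT_\cC$ to a smooth projective toric variety $X_\Sigma$. Let us say that positive closed currents $\sS_n$ converge to $\sT$ \emph{with supports} if $\sS_n\lto\sT$ weakly and
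\[
\limsup\,\supp\sS_n:=\bigcap_m\overline{\bigcup_{n\ge m}\supp\sS_n}=\supp\sT .
\]
On a compact manifold, the condition on the supports amounts to Hausdorff convergence. The two main theorems of \cite{BD} are as follows.
\begin{itemize}
\item[(I)] If $\cC$ is compatible with $\Sigma$, then $\oT_\cC$ has a continuous superpotential \cite[Theorem 5.7]{BD}.
\item[(II)] Suppose also that a rational affine subspace $B$ is compatible with $\Sigma$ and transverse to $\cC$, and let $T^B$ be the corresponding translated subtorus. If $\sS_n\lto\oT_\cC$ with supports, then $\sS_n\wedge[\overline T{}^B]\lto\oT_\cC\wedge[\overline T{}^B]$ \cite[Theorem 6.6]{BD}.
\end{itemize}
The first has since been applied to B\'ezout inequalities and projection formulas \cite{BDG}. This article concerns the following problem.

\begin{iproblem}
Find the exact hypotheses for (I) and (II), and the exact regularity in (I).
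\end{iproblem}

For superpotentials there is a dichotomy. The norms below are recalled in Section \ref{sec:tools}.

\begin{itheorem}[See Theorem \ref{thm:SP}]\label{i:SP}
Let $X_\Sigma$ be a smooth projective toric variety, and let $\cC\ne0$ be a positively weighted tropical cycle of dimension $p=d-q<d$. The following are equivalent for the superpotential $\sU$ of $\oT_\cC$.
\begin{itemize}
\item[(a)] $\sU$ is bounded.
\item[(b)] $\sU$ is continuous.
\item[(c)] $|\sU(\sR)|\le c\,\|\sR\|_*^{q/(q+1)}\|\sR\|_{-2}^{1/(q+1)}$ for some constant $c$.
\item[(d)] The recession cone of every cell of $\cC$ lies in the $p$-skeleton of $\Sigma$.
\end{itemize}
For every $\cC$ with these properties, the H\"older exponent $1/(q+1)$ is optimal.
\end{itheorem}

Once $\oT_\cC$ is dominated by products of $(1,1)$-currents with Lipschitz potentials, H\"older continuity with some exponent follows from \cite[Proposition 3.4.2]{DS10} and \cite[Theorem 1.1]{DNV}. The main new points are the exact exponent and the necessity of (d).
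\vskip 2mm
For slices, we allow any submanifold in place of a subtorus, and assume neither transversality nor compatibility.

\begin{itheorem}[See Theorem \ref{thm:trop}]\label{i:trop}
Let $\cC$ be a positively weighted tropical cycle of dimension $p<d$. Let $Y$ be a closed complex submanifold of codimension $k$, with $1\le k\le p$, in an open subset $\Omega$ of a smooth toric variety. The following are equivalent.
\begin{itemize}
\item[(a)] $Y\cap\supp\oT_\cC$ contains no germ of a complex manifold of dimension $p-k+1$.
\item[(b)] Whenever $\sS_n\lto\oT_\cC$ with supports on an open subset of $\Omega$, the products $\sS_n\wedge[Y]$ are locally well-defined for large $n$ and converge there to $\oT_\cC\wedge[Y]$.
\end{itemize}
\end{itheorem}

For $Y=\overline T{}^B$ in a compatible toric variety, (a) says that $\dim(|\cC|\cap B)\le p-k$. Thus (II) holds for all proper intersections, including those contained in cells of $\cC$ of lower dimension. This is the hypothesis under which Osserman and Payne \cite{OP} lift tropical intersections of algebraic varieties.
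\vskip 2mm
The proof of (II) in \cite{BD} combines Fourier series on compact tori with the semi-continuity of slice measures from \cite{BeD}; see also \cite{DS06}. We keep the semi-continuity and replace the Fourier series by Catlin's property $(P_{r+1})$, which comes from the $\bar\partial$-Neumann problem \cite{Cat,Sib,Str}. We call a closed set \emph{$r$-thin} if it has this property locally. Sets stratified by real submanifolds of Cauchy--Riemann dimension at most $r$ are examples. The resulting theorem involves no tropical geometry.

\begin{itheorem}[See Theorem \ref{thm:thin} and Corollary \ref{cor:product}]
On a complex manifold of dimension $d$, let $\sS_n\lto\sT$ and $\sS_n'\lto\sT'$ be convergent sequences of positive closed currents of bidimensions $(p,p)$ and $(p',p')$, where $p,p'<d$ and $r=p+p'-d\ge0$. If
$(\limsup\,\supp\sS_n)\cap(\limsup\,\supp\sS_n')$ is $r$-thin, then the products are locally well-defined for large $n$, and $\sS_n\wedge\sS'_n\lto\sT\wedge\sT'$.
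\end{itheorem}

Apart from weak convergence, the hypothesis concerns only the supports. A different sufficient condition, obtained through local potential functionals, is given in \cite{Ahn26}. Finally, we prove a converse to the semi-continuity of slices, which gives the necessity in Theorem \ref{i:trop}.

\begin{itheorem}[See Theorem \ref{thm:limits}]
Let $Y$ be the trace of an affine subspace on an open set $\Omega\subseteq\C^d$, and suppose that $\sT\wedge[Y]$ is admissible. A positive closed current $\sR$ on $Y$ is the limit of $\sS_n\wedge[Y]$ for some sequence $\sS_n\lto\sT$ with supports, defined on open sets exhausting $\Omega$, if and only if
\[
\langle\sR,\psi\rangle\le\langle\sT\wedge[Y],\psi\rangle
\]
for every real test form $\psi$ on $Y$ such that $dd^c\psi$ is weakly positive near $Y\cap\supp\sT$.
\end{itheorem}

The converse statements about slices are local. Example \ref{ex} shows that properness cannot be dropped on compact toric varieties either. We do not, however, classify the improper intersections for which continuity might hold along sequences defined on all of a compact $X_\Sigma$.

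\section{Tools from Superpotential and Slicing Theory}\label{sec:tools}
Unless stated otherwise, positivity and inequalities for forms and currents are meant in the strong sense. A form is \emph{strictly positive} at a point if it lies in the interior of the positive cone. Equivalently, its product with every non-zero weakly positive form of complementary bidegree is $>0$. We normalise $dd^c\log|z|=\delta_0$ on $\C$, and write $\lesssim$ for an inequality up to a uniform constant.

\subsection{Superpotentials}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $d=p+q$, with $q\geq1$. We write $\sC^j(X)$ for the cone of positive closed $(j,j)$-currents, and $\sD^{j,0}(X)$ for the space of differences $\sR=\sR^+-\sR^-$ of cohomologous elements of $\sC^j(X)$. Set
\[
\|\sR\|_*=\min\big(\|\sR^+\|+\|\sR^-\|\big),\qquad
\|\sR\|_{-2}=\sup_{\|\psi\|_{C^2}\le1}|\langle\sR,\psi\rangle|,
\]
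where $\|\cdot\|$ is the mass. Given $\sT\in\sC^q(X)$, fix a smooth real closed $(q,q)$-form $\beta$ in its class. The \emph{superpotential} of $\sT$ is defined on smooth forms $\sR\in\sD^{p+1,0}(X)$ by
\[
\sU_\sT(\sR)=\langle\sT-\beta,U\rangle,
\]
where $U$ is any smooth real form with $dd^cU=\sR$. It is \emph{bounded} if $|\sU_\sT(\sR)|\lesssim\|\sR\|_*$. It is \emph{continuous} if it extends to $\sD^{p+1,0}(X)$ continuously along weakly convergent, $\|\cdot\|_*$-bounded sequences. By homogeneity, a continuous superpotential is bounded.

Every $\sR\in\sD^{p+1,0}(X)$ is a weak limit of smooth forms $\sR_n$ in this space with $\|\sR_n\|_*\lesssim\|\sR\|_*$; see \cite[Section 2.4]{DS10}. On $\|\cdot\|_*$-bounded sets, weak convergence is convergence for $\|\cdot\|_{-2}$. Hence, if the inequality
\begin{equation}\label{eq:holder}
|\sU_\sT(\sR)|\lesssim\|\sR\|_*^{q/(q+1)}\,\|\sR\|_{-2}^{1/(q+1)}
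\end{equation}
holds for smooth $\sR$, then $\sU_\sT$ is continuous and \eqref{eq:holder} holds for all $\sR$.

\begin{proposition}\label{prop:lip}
Let $\sT\in\sC^q(X)$. Suppose that near each point $\sT\le(dd^cu)^q$ for some Lipschitz plurisubharmonic function $u$. Then \eqref{eq:holder} holds.
\end{proposition}

\begin{proof}
As in \cite{DNV}, we split a Green kernel into its parts near and far from the diagonal.

\smallskip\noindent\emph{Step 1: two local estimates.}
Let $x,y$ range over a small coordinate ball, and put $\kappa_\rho=dd^c|y|^2+\rho^{-2}dd^c|x-y|^2$. For small $\rho$ and $\sS\in\sC^{p+1}(X)$, we claim that
\begin{equation}\label{eq:local}
\|\sT\|_{B(y,\rho)}\lesssim\rho^{2d-q},\qquad
\int_{|x-y|<\rho}\sT(x)\wedge\sS(y)\wedge\kappa_\rho^{d-1}\lesssim\rho\,\|\sS\|.
\end{equation}
We may replace $\sT$ by $(dd^cu)^q$. By convolution we may also assume that $u$ is smooth, since the constants will depend only on its Lipschitz norm. Write $x=y+\rho v$ and $u_\rho(y,v)=u(y+\rho v)$ for $|v|<2$. These functions are plurisubharmonic and uniformly bounded, and $|u_\rho-u_0|\lesssim\rho$.

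For fixed $y$, the Chern--Levine--Nirenberg inequality for $u_\rho-u_0$ in the variable $v$ bounds the mass of $(dd^cu)^q$ on $B(y,\rho)$ by a constant times $\rho^{2p}\rho^q$. This is the first estimate.

In the variables $(y,v)$, the form $\kappa_\rho$ is the Euclidean K\"ahler form. Moreover $(dd^cu_0)^q\wedge\sS(y)=0$, because this current has bidegree $(d+1,d+1)$ in $y$. Therefore
\[
(dd^cu_\rho)^q\wedge\sS=dd^c(u_\rho-u_0)\wedge\sum_{j=0}^{q-1}(dd^cu_\rho)^j\wedge(dd^cu_0)^{q-1-j}\wedge\sS .
\]
Pair this with a fixed cut-off function times $\kappa_\rho^{d-1}$ and integrate by parts. The sum has local mass $\lesssim\|\sS\|$ by the Chern--Levine--Nirenberg inequality, and the second estimate follows.

\smallskip\noindent\emph{Step 2: the kernel.}
Let $\Pi:\widehat X\to X\times X$ be the blow-up of the diagonal $\Delta$, with exceptional divisor $E$ and K\"ahler form $\widehat\omega$. Let $\delta$ be a smooth Hermitian norm of the canonical section of $\cO(E)$; it is comparable to the distance between $x$ and $y$. We use the kernel of Bost--Gillet--Soul\'e \cite{BGS}, as in \cite[Section 2]{DS05}. There are smooth real $(d-1,d-1)$-forms $\eta,\eta'$ on $\widehat X$, with $\eta$ closed, such that
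\[
dd^c\,\Pi_*\big((\log\delta)\,\eta+\eta'\big)=[\Delta]-\sum_i a_i(x)\wedge b_i(y),
\]
where the $a_i,b_i$ are smooth and closed. As $\eta$ is closed, the same equation holds for
\[
G_\eps=\Pi_*\big(\log(\delta/\eps)\,\eta+\eta'\big),\qquad\eps>0.
\]
Let $\sR\in\sD^{p+1,0}(X)$ be smooth. Then $U(x)=\int_yG_\eps\wedge\sR(y)$ satisfies $dd^cU=\sR$. It is smooth, because near $E$ there are coordinates $(x,t)$ in which $\log\delta-\log|t_1|$ is smooth. Thus
\begin{equation}\label{eq:kernel}
\sU_\sT(\sR)=\int_{(X\times X)\setminus\Delta}G_\eps\wedge(\sT-\beta)(x)\wedge\sR(y).
\end{equation}
For large $A$, the current $\sT-\beta$ is the difference of the positive closed currents $\sT+A\omega^q-\beta$ and $A\omega^q$. Both satisfy the hypothesis of the proposition, and hence \eqref{eq:local}.

\smallskip\noindent\emph{Step 3: the splitting.}
Split \eqref{eq:kernel}, using a fixed cut-off function of $\delta/\eps$, into parts supported in $\{\delta\le\eps\}$ and $\{\delta\ge\eps/2\}$.

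On a shell $\{\rho/2\le\delta\le\rho\}$ we have $\widehat\omega\lesssim\kappa_\rho$, so $\pm\eta,\pm\eta'\lesssim\kappa_\rho^{d-1}$. Apply the second estimate in \eqref{eq:local} to $\sR^\pm$ with $\rho=2^{-j}\eps$. The first part is then bounded by a constant times
\[
\sum_{j\ge0}(1+j)2^{-j}\eps\,\|\sR\|_*\lesssim\eps\|\sR\|_*.
\]
Blow-up coordinates have $j$-th derivatives $O(\delta^{-j})$ with respect to $(x,y)$. So the coefficients of the second part of the kernel, and their derivatives up to order two, are $O\big((1+|\log(\delta/\eps)|)\delta^{-2d}\big)$. Integrating in $x$, we see that the second part equals $\langle\sR,W_\eps\rangle$ for a smooth form $W_\eps$, and the first estimate in \eqref{eq:local} gives
\[
\|W_\eps\|_{C^2}\lesssim\sum_{j\ge0}(1+j)(2^j\eps)^{-2d}(2^j\eps)^{2d-q}\lesssim\eps^{-q}.
\]
Hence $|\sU_\sT(\sR)|\lesssim\eps\|\sR\|_*+\eps^{-q}\|\sR\|_{-2}$ for all small $\eps$. Since $\|\sR\|_{-2}\lesssim\|\sR\|_*$, we can take $\eps$ to be a small fixed multiple of $(\|\sR\|_{-2}/\|\sR\|_*)^{1/(q+1)}$.
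\end{proof}

\subsection{Slices}
Now let $X$ be any complex manifold, and $Y$ a closed complex submanifold of codimension $k\ge1$. Let $\sS$ be a positive closed current of bidimension $(p,p)$, with $r=p-k\ge0$. In a chart, put $\omega=dd^c|z|^2$ and write $Y=\{w=0\}$ for a holomorphic submersion $w$ to $\C^k$. For a compact set $L$ in the chart, set
\[
\omega_\eps=\omega+\eps^{-2}dd^c|w|^2,\qquad
m_j(\eps)=\int_{L\cap\{|w|<\eps\}}\sS\wedge\omega_\eps^j\wedge\omega^{p-j}.
\]

\begin{definition}
The product $\sS\wedge[Y]$ is \emph{admissible} on an open set if each point of $Y$ in that set has a compact neighbourhood $L$ with $\int_0^1m_{k-1}(\eps)\,d\eps/\eps<\infty$.
\end{definition}

Any other local equation has the form $w'=Aw$ with $A$ an invertible holomorphic matrix, and the two forms $\omega_\eps$ are uniformly comparable where $|w|\lesssim\eps$. So the definition is independent of the choices. For $k=1$ it says that $\log|w|$ is locally integrable with respect to $\sS$. It is an integrability condition of the type used in \cite{Ahn25}, and we prove the facts that we need.

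Fix a smooth plurisubharmonic function $u(w)=\chi(\log|w|)$ on $\C^k$ that equals $\log|w|$ for $|w|\ge1$ and is strictly plurisubharmonic at $0$. Put
\[
u_\eps(w)=u(w/\eps)+\log\eps,\qquad \dot u_\eps=\eps\,\partial_\eps u_\eps=1-\chi'(\log|w/\eps|),\qquad\theta_\eps=(dd^cu_\eps)^k .
\]
Then $\theta_\eps$ is a smooth radial probability measure on $\C^k$, we have $0\le\dot u_\eps\le1$, and both vanish for $|w|\ge\eps$. Also $dd^cu_\eps\lesssim\omega_\eps$, and there is a constant $a>0$ such that
\begin{equation}\label{eq:lower}
\dot u_\eps\ge\tfrac12\quad\text{and}\quad dd^cu_\eps\ge a\eps^{-2}dd^c|w|^2\qquad\text{on }\{|w|\le a\eps\}.
\end{equation}
For $1\le j\le k$ and a test form $\psi$ of bidegree $(p-j,p-j)$, integration by parts gives
\begin{equation}\label{eq:deriv}
\eps\frac{d}{d\eps}\big\langle\sS\wedge(dd^cu_\eps)^j,\psi\big\rangle
=j\,\big\langle\dot u_\eps\,\sS\wedge(dd^cu_\eps)^{j-1},dd^c\psi\big\rangle .
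\end{equation}

\begin{lemma}
If the product is admissible, then $\sS\wedge[Y]:=\lim_{\eps\to0}\sS\wedge\theta_\eps$ exists and does not depend on $w$. It is a positive closed current supported in $Y\cap\supp\sS$.
\end{lemma}

\begin{proof}
For $j=k$, the right-hand side of \eqref{eq:deriv} is $O(m_{k-1}(\eps))$, so the limit exists. Only the independence of $w$ remains to be shown.

Let $w'=Aw$. On a small ball, join the identity to $A$ by a smooth path $A_s$ of invertible holomorphic matrices. The homotopy formula for $(s,z)\mapsto A_s(z)w(z)$ gives $\theta_\eps(w')-\theta_\eps(w)=d\gamma_\eps$, with $\gamma_\eps$ supported in $\{|w|<c\eps\}$. The form $\gamma_\eps$ is an average of sums of products of $k$ forms of type $(1,0)$ with $k-1$ forms of type $(0,1)$, and of their conjugates. All these factors have bounded length for $\omega_\eps$. By the Cauchy--Schwarz inequality, for a test $(r,r)$-form $\psi$,
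\[
|\langle\sS,\gamma_\eps\wedge d\psi\rangle|^2\lesssim m_k(c\eps)\,m_{k-1}(c\eps).
\]
By \eqref{eq:lower}, $m_k(\eps)\lesssim m_{k-1}(\eps)+\|\sS\wedge\theta_{\eps/a}\|_L$, and the last term is bounded. Admissibility gives $\liminf_{\eps\to0}m_{k-1}(\eps)=0$, so the two limits agree.
\end{proof}

By the support theorem, we may regard $\sS\wedge[Y]$ as a current on $Y$. For smooth $\sS$ it is the restriction $\sS|_Y$. If $X$ is compact K\"ahler and $w$ is defined near all of $Y$, then the $\theta_\eps$ are global closed forms converging to $[Y]$. In that case we recover the product of \cite{DS10} when $\sS$ has a continuous superpotential. For two currents we define $\sS\wedge\sS':=(\sS\otimes\sS')\wedge[\Delta]$ whenever this is admissible, identifying the diagonal $\Delta$ with $X$.

We allow the terms of a sequence $\sS_n$ to be defined only on increasing open sets exhausting $X$. We say that $\sS_n\wedge[Y]$ is \emph{eventually admissible} if, on each relatively compact open set, it is admissible for large $n$. The next lemma extends \cite[Lemma 3.7]{BeD} to slices of any dimension, with the same proof.

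\begin{lemma}\label{lem:usc}
Let $\sS_n\lto\sT$, with $\sT\wedge[Y]$ admissible and $\sS_n\wedge[Y]$ eventually admissible. Put $K=Y\cap\limsup\,\supp\sS_n$. If $\psi$ is a real test $(r,r)$-form in a chart as above, and $dd^c\psi$ is weakly positive on a neighbourhood $W$ of $K$ in $X$, then
\[
\limsup_{n\to\infty}\langle\sS_n\wedge[Y],\psi\rangle\le\langle\sT\wedge[Y],\psi\rangle .
\]
\end{lemma}

\begin{proof}
By compactness, there are $n_0$ and $\eps_0$ such that
\begin{equation}\label{eq:trap}
\supp\sS_n\cap\supp\psi\cap\{|w|\le\eps_0\}\subseteq W\qquad\text{for }n\ge n_0.
\end{equation}
For large $n$ and $\eps\le\eps_0$, identity \eqref{eq:deriv} then gives $\langle\sS_n\wedge[Y],\psi\rangle\le\langle\sS_n\wedge\theta_\eps,\psi\rangle$. Let $n\to\infty$, and then $\eps\to0$.
\end{proof}

\section{Tropical Currents on Toric Varieties}
We follow \cite{BH,BD}, and refer to \cite{MS} for tropical geometry. A tropical cycle $\cC\subseteq\R^d$ of dimension $p$ is a finite rational polyhedral complex of pure dimension $p$, with integer weights $w_\sigma$ on its $p$-cells that satisfy the balancing condition. In this article all weights are positive. For a polyhedron $\sigma$, we write $\sigma^\circ$ for its relative interior, $H_\sigma$ for the linear space parallel to $\aff(\sigma)$, and $\rec(\sigma)=\{v:\sigma+v\subseteq\sigma\}$ for its recession cone. Let $\Log z=(-\log|z_1|,\dots,-\log|z_d|)$.

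Let $A$ be a rational affine subspace of codimension $q$. Choose $a\in A$ and a basis $m_1,\dots,m_q$ of $H_A^\perp\cap\Z^d$, and put $\zeta_i=e^{\langle m_i,a\rangle}z^{m_i}$. The translated subtorus and the current attached to $A$ are
\begin{equation}\label{eq:TA}
T^A=\{\zeta_1=\dots=\zeta_q=1\},\qquad\sT_A=dd^c\log^+|\zeta_1|\wedge\dots\wedge dd^c\log^+|\zeta_q| .
\end{equation}
Thus $\sT_A$ is the average of the fibres of $\zeta$ over $(S^1)^q$. The tropical current of $\cC$ is
\[
\sT_\cC=\sum_{\dim\sigma=p}w_\sigma\mathbf 1_{\Log^{-1}(\sigma)}\sT_{\aff(\sigma)} .
\]
It is positive and closed, and so is its extension by zero $\oT_\cC$ to any smooth toric variety $X_\Sigma$. The cycle $\cC$ is \emph{compatible} with $\Sigma$ if, after a subdivision, $\rec(\sigma)\in\Sigma$ for every cell $\sigma$. The \emph{$p$-skeleton} of $\Sigma$ is the union of its cones of dimension at most $p$.

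For $\tau\in\Sigma$, let $\cO_\tau$ be the corresponding orbit, $\Log_\tau:\cO_\tau\to\R^d/H_\tau$ its logarithm map, and $\pi_\tau:\R^d\to\R^d/H_\tau$ the projection. By \cite[Lemma 3.9]{OR},
\begin{equation}\label{eq:closure}
\overline{\Log^{-1}(\sigma)}\cap\cO_\tau=
\begin{cases}\Log_\tau^{-1}(\pi_\tau(\sigma))&\text{if }\rec(\sigma)\cap\tau^\circ\ne\varnothing,\\ \varnothing&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:cell}
Suppose that all the recession cones of $\cC$ lie in the $p$-skeleton of $\Sigma$. If $\sigma$ is a $p$-cell and $\tau\in\Sigma$ satisfies $\rec(\sigma)\cap\tau^\circ\ne\varnothing$, then $\tau\subseteq H_\sigma$.
\end{lemma}

\begin{proof}
Let $v\in\rec(\sigma)\cap\tau^\circ$ and $e\in\tau$. Choose an integral linear map $\ell:\R^d\to\R^{p+1}$ that is injective on $H_{\sigma'}+\R e$ for every cell $\sigma'$, and on $H_\gamma+\R v$ for every $\gamma\in\Sigma$ of dimension at most $p$. The push-forward $\ell_*\cC$ is a positively weighted tropical cycle of codimension one with support $\ell(|\cC|)$. By \cite[Proposition 3.3.10]{MS}, this support is the corner locus of a function
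\[
f(x)=\max_{m\in I}\,(c_m+\langle m,x\rangle),\qquad I\subseteq\Z^{p+1}\text{ finite}.
\]
As $t\to\infty$, the functions $f(tx)/t$ converge to $f_\infty(x)=\max_{m\in I}\langle m,x\rangle$. Their corner loci lie within distance $O(1/t)$ of $\bigcup_{\sigma'}\ell(\rec(\sigma'))$. Hence the corner locus of $f_\infty$ lies in the union of the cones $\ell(\gamma)$ with $\dim\gamma\le p$.

Let $G$ be the face of the convex hull of $I$ on which $\langle\cdot,\ell(v)\rangle$ is maximal. The normal cone of an edge of $G$ has dimension $p$, contains $\ell(v)$, and lies in the corner locus of $f_\infty$. Near $\ell(v)$ it is covered by those cones $\ell(\gamma)$ that contain $\ell(v)$, so it spans $\ell(H_\gamma)$ for one of them. By the choice of $\ell$ we have $v\in\gamma$, and therefore $e\in\tau\subseteq\gamma$. So $\ell(e)$ is orthogonal to every edge of $G$, and $\langle\cdot,\ell(e)\rangle$ is constant on $G$.

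Now take a $p$-dimensional ball $Q\subseteq\sigma$. For large $t$, only exponents in $G$ attain the maximum defining $f$ on $\ell(Q+tv)$. This $p$-dimensional set lies in the corner locus of $f$, so $\ell(H_\sigma)=(m-m')^\perp$ for some distinct $m,m'\in G$. Thus $\ell(e)\in\ell(H_\sigma)$, which gives $e\in H_\sigma$.
\end{proof}

\section{Regularity of Superpotentials}

\begin{theorem}\label{thm:SP}
Let $X_\Sigma$ be a smooth projective toric variety, and let $\cC\ne0$ be a tropical cycle of dimension $p=d-q<d$. The following are equivalent for the superpotential $\sU$ of $\oT_\cC$:
\begin{itemize}
\item[(a)] $\sU$ is bounded;
\item[(b)] $\sU$ is continuous;
\item[(c)] $\sU$ satisfies \eqref{eq:holder};
\item[(d)] all the recession cones of $\cC$ lie in the $p$-skeleton of $\Sigma$.
\end{itemize}
Moreover, if $|\sU(\sR)|\lesssim\|\sR\|_{-2}^\alpha$ for all smooth $\sR$ with $\|\sR\|_*\le1$, then $\alpha\le1/(q+1)$.
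\end{theorem}

\begin{proof}
Fix a K\"ahler form $\omega$ on $X_\Sigma$. We saw in Section \ref{sec:tools} that (c) implies (b), and that (b) implies (a).

\smallskip\noindent\emph{(d) implies (c).}
As in \cite{BD}, we dominate each cell by its affine span, but we do so only locally. Let $z\in\cO_\tau$, and let $\sigma$ be a $p$-cell with $z\in\overline{\Log^{-1}(\sigma)}$. By \eqref{eq:closure} and Lemma \ref{lem:cell}, $\tau\subseteq H_\sigma$. The monomials $\zeta_i$ attached to $\aff(\sigma)$ are therefore holomorphic and invertible near $z$. Hence $u_\sigma=\sum_i\log^+|\zeta_i|$ is Lipschitz and plurisubharmonic near $z$, and $\oT_{\aff(\sigma)}\le(dd^cu_\sigma)^q$ by \eqref{eq:TA}. Summing over these cells, we get $\oT_\cC\le(dd^c\sum w_\sigma u_\sigma)^q$ near $z$. Proposition \ref{prop:lip} now applies.

\smallskip\noindent\emph{(a) implies (d).}
Suppose that (d) fails. Then there are a $p$-cell $\sigma$, a cone $\tau\in\Sigma$ of dimension $s>p$, and an integral vector $v\in\rec(\sigma)\cap\tau^\circ$. Extend the generators of $\tau$ to a basis of $\Z^d$, so that $v=(v_1,\dots,v_s,0,\dots,0)$ with all $v_i>0$. Let $D_1,\dots,D_s$ be the divisors of the rays of $\tau$. Let $h_i$ be the canonical section of $\cO(D_i)$, measured with a smooth metric. Put $N=v_1\cdots v_s$ and, for $t\ge0$,
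\[
f_0=-2Nt,\qquad f_i=\frac{2N}{v_i}\log\|h_i\|,\qquad\varphi_t=\log\sum_{i=0}^se^{f_i},\qquad\lambda_i=e^{f_i-\varphi_t}.
\]
The function $\varphi_t$ is smooth on $X_\Sigma$, and on the torus
\begin{equation}\label{eq:lse}
dd^c\varphi_t=\sum_i\lambda_i\,dd^cf_i+\sum_{i<j}\lambda_i\lambda_j\,d(f_i-f_j)\wedge d^c(f_i-f_j).
\end{equation}
Hence there is $A$, independent of $t$, with $\Omega_t:=A\omega+dd^c\varphi_t\ge\omega$. Define the smooth positive forms
\[
U_b=\int_0^b(-\partial_t\varphi_t)\,\Omega_t^p\,dt=2N\int_0^b\lambda_0\,\Omega_t^p\,dt .
\]
Then $(p+1)\,dd^cU_b=\Omega_0^{p+1}-\Omega_b^{p+1}$, so $\|dd^cU_b\|_*$ is bounded independently of $b$.

Fix a $p$-dimensional ball $Q\Subset\sigma^\circ$ and put $Q_t=\Log^{-1}(Q+tv)$. On $Q_t$ we have $|z_i|\asymp e^{-tv_i}$ for $i\le s$, and $|z_i|\asymp1$ for $i>s$. So all the $\lambda_i$ are bounded below on $Q_t$, uniformly in $t$. The terms of the last sum in \eqref{eq:lse} with $i=0$ then show that
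\[
\Omega_t\gtrsim\omega_{\log}:=\sum_{j=1}^dd\log|z_j|\wedge d^c\log|z_j|\qquad\text{on }Q_t.
\]
By translation invariance, $\int_{Q_t}\sT_{\aff(\sigma)}\wedge\omega_{\log}^p$ is a positive constant. It follows that $\langle\oT_\cC,U_b\rangle\gtrsim b$.

On the other hand, for the smooth closed form $\beta$ in the definition of $\sU$, differentiation in $b$ and Stokes' formula give
\[
(p+1)\int\beta\wedge U_b=\sum_{j=0}^p\int(\varphi_0-\varphi_b)\,\Omega_b^j\wedge\Omega_0^{p-j}\wedge\beta .
\]
As $b\to\infty$, the functions $\varphi_b$ decrease to an $A\omega$-plurisubharmonic function that is locally bounded outside $D_1\cap\dots\cap D_s$. This analytic set has codimension $s\ge p+1$. So the currents $\varphi_b\,\Omega_b^j$ converge weakly for $j\le p$, by \cite[III.4.5 and III.4.9]{Dem}. Thus $\int\beta\wedge U_b$ stays bounded, and $\sU(dd^cU_b)\to\infty$. This contradicts (a).

\smallskip\noindent\emph{Optimality of the exponent.}
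Fix a $p$-cell $\sigma$, and let $x=(\log|\zeta_1|,\dots,\log|\zeta_q|)$, with the $\zeta_i$ attached to $\aff(\sigma)$. Let $\chi\ge0$ be a test function on the torus that is positive at a point of $\Log^{-1}(\sigma^\circ)$. Let $g\ge0$ be a test function on the unit ball of $\R^q$ with $g(0)=1$. Put
\[
g_\eps=\eps\,\chi\,g(x/\eps),\qquad\sR_\eps=dd^cg_\eps\wedge\omega^p .
\]
Since $\|g_\eps\|_{L^1}\lesssim\eps^{q+1}$, for small $\eps$ we have
\[
\|\sR_\eps\|_{-2}\lesssim\eps^{q+1},\qquad\sU(\sR_\eps)=\langle\oT_\cC-\beta,g_\eps\omega^p\rangle\gtrsim\eps .
\]
It remains to show that $\|\sR_\eps\|_*$ is bounded. The $x_i$ are pluriharmonic, so the functions $\phi_\eps=(|x|^2+\eps^2)^{1/2}$ are plurisubharmonic and locally uniformly Lipschitz. On $\{|x|\le\eps\}$ they satisfy $dd^c\phi_\eps\gtrsim\eps^{-1}\sum dx_i\wedge d^cx_i$. Hence $\pm dd^cg_\eps\lesssim\omega+dd^c\phi_\eps$. Let $\chi_1\ge0$ be a test function on the torus equal to $1$ near $\supp\chi$. For constants $A,A'$ independent of $\eps$, we get
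\[
\pm dd^cg_\eps\le A\omega+A'dd^c(\chi_1\phi_\eps)\qquad\text{on }X_\Sigma .
\]
So $\sR_\eps$ is a difference of two positive closed forms cohomologous to $A\omega^{p+1}$, and $\|\sR_\eps\|_*$ is bounded.
\end{proof}

\section{Continuity and Limits of Slices}
In this section the currents are arbitrary, and $\omega=dd^c|z|^2$ in local coordinates.

\subsection{Thin sets}
\begin{definition}
A compact set $L\subseteq\C^d$ has \emph{property $(P_{r+1})$} if, for every $M>0$, there is a smooth function $\lambda:\C^d\to[0,1]$ with
\[
dd^c\lambda\wedge\omega^r\ge M\omega^{r+1}\quad\text{at every point of }L .
\]
A closed subset $K$ of a complex manifold is \emph{$r$-thin} if each point of $K$ has a chart in which the compact subsets of $K$ have property $(P_{r+1})$.
\end{definition}

Diagonalising $dd^c\lambda$ shows that the inequality holds exactly when every sum of $r+1$ of its eigenvalues with respect to $\omega$ is at least $(r+1)M$. For $r=0$, these compact sets are the $B$-regular sets of Sibony \cite{Sib}. The following criterion is standard in that theory; compare \cite{Cat} and \cite[Chapter 4]{Str}.

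\begin{lemma}\label{lem:strat}
Let $\varnothing=K_0\subseteq K_1\subseteq\dots\subseteq K_m=K$ be closed sets. Suppose that near each $a\in K_j\setminus K_{j-1}$ there are finitely many smooth real functions $\rho_i$ that vanish on $K_j$ and satisfy $\dim_\C\bigcap_i\ker\partial\rho_i(a)\le r$. Then $K$ is $r$-thin.
\end{lemma}

\begin{proof}
We may assume that $K$ is compact in $\C^d$, and we argue by induction on $j$. Take $\lambda$ for $K_{j-1}$ with the constant $2M+1$. The inequality with the constant $2M$ then holds on an open set $W\supseteq K_{j-1}$.

At the points of $K_j$ near $a$, the function $\sum\rho_i^2$ vanishes to second order. Its complex Hessian there is semi-positive, with kernel of dimension at most $r$. A finite sum of such functions, multiplied by cut-offs, gives $g\ge0$ with $g=0$ and $dd^cg\ge0$ on $K_j$, and with $dd^cg\wedge\omega^r$ strictly positive on $K_j\setminus W$. For large $A$, the function $(\lambda+Ag)/2$ satisfies the inequality with the constant $M$ on $K_j$. It takes values in $[0,1]$ near $K_j$, and we multiply it by a cut-off function.
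\end{proof}

\begin{theorem}\label{thm:thin}
Let $Y$ be a closed complex submanifold of codimension $k\ge1$ in a complex manifold. Let $\sS_n\lto\sT$ be positive closed currents of bidimension $(p,p)$, with $r=p-k\ge0$. Suppose that $K=Y\cap\limsup\,\supp\sS_n$ is $r$-thin. Then $\sT\wedge[Y]$ is admissible, $\sS_n\wedge[Y]$ is eventually admissible, and
\[
\sS_n\wedge[Y]\lto\sT\wedge[Y].
\]
\end{theorem}

\begin{proof}
The statement is local. Near a point of $Y\setminus K$, the current $\sT$ vanishes, and so does $\sS_n$ for large $n$. So we work in a chart centred at a point of $K$. After a dilation, the chart contains $\{|z|\le2\}$, the equation $w$ is defined on it, and $K\cap\{|z|\le2\}$ has property $(P_{r+1})$. Let $\mathbb B$ be the unit ball.

We first construct barriers, in the spirit of Oka's inequality \cite{FS}. Fix a smooth convex function $h$ on $\R$ with $h=0$ on $(-\infty,0]$ and $h'=1$ on $[1,\infty)$. Given $M$, take $\lambda$ with the constant $M+2$, and put $f_M=h(\lambda+2-|z|^2)$. Then $f_M$ is supported in $\{|z|^2\le3\}$, and $dd^cf_M\ge h'(\lambda+2-|z|^2)\,(dd^c\lambda-\omega)$. Hence
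\begin{equation}\label{eq:barrier}
0\le f_M\le3,\qquad dd^cf_M\wedge\omega^r\ge M\,\mathbf 1_{\mathbb B}\,\omega^{r+1}\quad\text{on a neighbourhood $W_M$ of }K .
\end{equation}

Next we prove admissibility. Choose $n_0$ and $\eps_0$ as in \eqref{eq:trap}, for $f_1$ and $W_1$. Let $n\ge n_0$ and $1\le j\le k$, and apply \eqref{eq:deriv} with $\psi=f_1\omega^{p-j}$. By \eqref{eq:barrier} and \eqref{eq:lower}, for $\eps\le\eps_0$,
\[
\eps\frac d{d\eps}\big\langle\sS_n\wedge(dd^cu_\eps)^j,f_1\omega^{p-j}\big\rangle\gtrsim\int_{\mathbb B\cap\{|w|<a\eps\}}\sS_n\wedge(\eps^{-2}dd^c|w|^2)^{j-1}\wedge\omega^{p-j+1}.
\]
The pairing on the left is non-negative. So the integral of the right-hand side against $d\eps/\eps$ over $(0,\eps_0)$ is bounded by a constant times the value of that pairing at $\eps_0$. Summing over $j$ shows that $\sS_n\wedge[Y]$ is admissible on $\mathbb B$. The same argument applies to $\sT$, since $Y\cap\supp\sT\subseteq K$. Covering compact sets by finitely many such balls proves both admissibility statements.

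Finally, let $\varphi$ be a real test $(r,r)$-form on $\mathbb B$, and choose $A$ with $\pm dd^c\varphi\le A\omega^{r+1}$. By \eqref{eq:barrier}, Lemma \ref{lem:usc} applies to $\pm\varphi+(A/M)f_M\omega^r$. Since $0\le f_M\le3$, we obtain
\[
\limsup_{n\to\infty}\langle\sS_n\wedge[Y],\pm\varphi\rangle\le\langle\sT\wedge[Y],\pm\varphi\rangle+\frac{3A}M\int_{|z|\le2}\sT\wedge[Y]\wedge\omega^r .
\]
Letting $M\to\infty$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:product}
Let $\sS_n\lto\sT$ and $\sS'_n\lto\sT'$ be positive closed currents of bidimensions $(p,p)$ and $(p',p')$, with $p,p'<d$ and $r=p+p'-d\ge0$. Suppose that
\[
K=(\limsup\,\supp\sS_n)\cap(\limsup\,\supp\sS'_n)
\]
is $r$-thin. Then $\sT\wedge\sT'$ is admissible, and $\sS_n\wedge\sS'_n$ is eventually admissible and converges to it.
\end{corollary}

\begin{proof}
We have $\sS_n\otimes\sS'_n\lto\sT\otimes\sT'$, and the upper limit of the supports meets $\Delta$ inside the diagonal copy of $K$. This copy is $r$-thin: in the coordinates $(z,w)$ with $w=z'-z$, use $(\lambda(z)+A|w|^2)/2$ with $A$ large, multiplied by a cut-off function. Now apply Theorem \ref{thm:thin}.
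\end{proof}

\subsection{All the limits of slices}
Let $\Omega\subseteq\C^{d-k}\times\C^k$ be open, with coordinates $(y,w)$, and let $Y=\Omega\cap\{w=0\}$. We assume that $1\le k\le p<d$, and put $r=p-k$ and $q=d-p$.

\begin{theorem}\label{thm:limits}
Let $\sT$ and $\sT'$ be positive closed currents of bidimension $(p,p)$ on $\Omega$. Suppose that $\sT\wedge[Y]$ is admissible and that $F:=\supp\sT'$ contains $\supp\sT$. For a positive closed current $\sR$ of bidimension $(r,r)$ on $Y$, the following are equivalent.
\begin{itemize}
\item[(a)] There are positive closed currents $\sS_n\lto\sT$, defined on open sets exhausting $\Omega$, such that $\limsup\,\supp\sS_n\subseteq F$, and $\sS_n\wedge[Y]$ is eventually admissible and converges to $\sR$.
\item[(b)] $\langle\sR,\psi\rangle\le\langle\sT\wedge[Y],\psi\rangle$ for every real test $(r,r)$-form $\psi$ on $Y$ such that $dd^c\psi$ is weakly positive near $F\cap Y$.
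\end{itemize}
In (a), the $\sS_n$ can be chosen smooth.
\end{theorem}

The choice $\sT'=\sT$ gives convergence with supports. The choice $\sT'=\omega^q$ describes the limits when nothing is assumed about the supports.

\begin{proof}
To see that (a) implies (b), apply Lemma \ref{lem:usc} to $\chi(w)\psi(y)$, where $\chi$ has small support and equals $1$ near $0$.

Assume (b), and fix compact sets $L\subseteq\operatorname{int}L'\subseteq L'\subseteq\Omega$. By a diagonal argument, it suffices to construct a smooth closed form $\sS$ near $L$ with the following properties. It is positive on $L$ and supported arbitrarily close to $F$. Moreover, $\sS$ and $\sS|_Y$ are arbitrarily close to $\sT$ and $\sR$ on finitely many given test forms supported in $\operatorname{int}L$.

\smallskip\noindent\emph{Step 1: a form that is strictly positive along $F$.}
Let $\nu(A,b)$ be a smooth probability density on the group of affine maps $g(z)=Az+b$, supported near the identity and positive at it. Put $\Theta'=\int g^*\sT'\,d\nu(g)$. Write $\sT'=\vec T\mu$, where $\mu$ is the trace measure and $\vec T(z)$ is a non-zero positive $(q,q)$-covector for $\mu$-almost every $z$. Then
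\[
\Theta'(a)=\iint A^*\vec T(z)\,\nu(A,z-Aa)\,dA\,d\mu(z).
\]
This is a smooth positive closed form near $L'$, supported as close to $F$ as we wish.

Let $\xi\ne0$ be a weakly positive $(p,p)$-covector. The function $A\mapsto A^*\vec T(z)\wedge\xi$ is real analytic and non-negative, and its average over the unitary group is positive. So it is positive almost everywhere. It follows that $\Theta'$ is strictly positive at each point of $F\cap L'$. Fix an open neighbourhood $W$ of $F\cap L'$ and $c>0$ such that $\Theta'\ge c\,\omega^q$ on $W$.

\smallskip\noindent\emph{Step 2: duality on $Y$.}
Let $\mathcal V$ be the convex cone of finite sums $V=\sum_j\chi_j^4\gamma_j$, where the $\chi_j$ are real test functions on $W$ and the $\gamma_j$ are constant strictly positive $(q-1,q-1)$-forms on $\C^d$. Let $\rho$ be an even smoothing kernel on $\C^{d-k}$ with small support. We claim that
\[
D=\rho*(\sT\wedge[Y]-\sR)
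\]
is a uniform limit on $L\cap Y$ of forms $dd^cV|_Y$ with $V\in\mathcal V$.

Otherwise, the Hahn--Banach theorem gives a real $(r,r)$-current $\Xi$ of order zero on $Y$, supported in $L\cap Y$, such that $\langle\Xi,D\rangle<0$ and $\langle\Xi,dd^cV|_Y\rangle\ge0$ for all $V\in\mathcal V$. Fourth powers are dense among the non-negative test functions, so $dd^c\Xi$ is weakly positive on $W\cap Y$. Since $\supp\rho$ is small, $\psi=\rho*\Xi$ is a test form supported in $L'$, and $dd^c\psi$ is weakly positive near $F\cap Y$. But $\langle\sT\wedge[Y]-\sR,\psi\rangle=\langle\Xi,D\rangle<0$, which contradicts (b). This proves the claim.

Fix a small $\eta>0$ and put
\[
\Theta=\sT*(\rho\otimes\theta_\eps)+\eta\,\Theta' .
\]
As $\eps\to0$, the restriction of the first term to $Y$ converges uniformly on $L\cap Y$ to $\rho*(\sT\wedge[Y])$. So we can choose a small $\eps$ and $V\in\mathcal V$ such that
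\begin{equation}\label{eq:restr}
(\Theta-dd^cV)|_Y=\rho*\sR+\eta\,\Theta'|_Y+E,
\end{equation}
with $E$ arbitrarily small on $L\cap Y$. In particular, we may assume that \eqref{eq:restr} is strictly positive, as a form on $Y$, at each point of $W\cap L\cap Y$. The forms $\Theta$ and \eqref{eq:restr} are weakly close to $\sT$ and $\sR$ respectively.

\smallskip\noindent\emph{Step 3: positivity in the normal directions.}
Replacing $V$ by $e^{-A|w|^2}V\in\mathcal V$ does not change \eqref{eq:restr}. At points of $Y$, it adds $A\,dd^c|w|^2\wedge V$ to $\Theta-dd^cV$. We claim that, for large $A$, the new form $\Theta-dd^cV$ is strictly positive on $\C^d$ at each $a\in\supp V\cap L\cap Y$. By compactness, it is enough to show that, for every weakly positive $(p,p)$-covector $\xi\ne0$,
\[
\xi\wedge dd^c|w|^2\wedge V(a)=0\quad\Longrightarrow\quad\xi\wedge(\Theta-dd^cV)(a)>0 .
\]
If $V(a)=0$, then all the $\chi_j$ vanish at $a$. So $dd^cV(a)=0$, while $\Theta(a)$ is strictly positive.

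Otherwise, $V(a)$ is strictly positive. For each positive $(q-1,q-1)$-covector $\gamma$, the semi-positive Hermitian form $\alpha\mapsto\xi\wedge\gamma\wedge i\alpha\wedge\bar\alpha$ on $(1,0)$-covectors then vanishes at every $dw_j$. Hence $\xi\wedge\gamma\wedge dw_j\wedge\bar\alpha=0$ for all $\alpha$. The covectors $\gamma\wedge\bar\alpha$ span the $(q-1,q)$-covectors, so $\xi\wedge dw_j=0$, and likewise $\xi\wedge d\bar w_j=0$. Thus $\xi=\xi_0\wedge(dd^c|w|^2)^k$ for a non-zero weakly positive covector $\xi_0$ on $Y$. The strict positivity of \eqref{eq:restr} now gives the claim.

We make this replacement. Recall that $\Theta\ge\eta c\,\omega^q$ on $\supp V\cap L$. By convexity and continuity, there is $c'>0$ such that, at points of $\supp V\cap L$ and for $s\in[0,1]$,
\begin{equation}\label{eq:margin}
\Theta-s\,dd^cV\ge c'\omega^q\qquad\text{whenever }|w|\le c'\text{ or }s\le c'.
\end{equation}

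\smallskip\noindent\emph{Step 4: concentrating the correction near $Y$.}
Fix $N>1+\max_L|w|^2$. For $M>0$ and $0<t<1$, put
\[
\phi_t=\frac{\log N-\log(|w|^2+t)}{\log N-\log t},\qquad h=\frac1M\log\big(1+(e^M-1)\phi_t\big).
\]
Near $L$, the function $h$ is smooth, $0\le h\le1$, and $h=1$ on $Y$. For fixed $M$, it tends to $0$ locally uniformly off $Y$ as $t\to0$. Since $dd^ce^{Mh}\le0$, we have $-dd^ch\ge M\,dh\wedge d^ch$. Completing the square gives
\begin{align*}
-dd^c(h\chi_j^4)&\ge-h\,dd^c\chi_j^4+M\chi_j^4\,dh\wedge d^ch-4\chi_j^3\,(dh\wedge d^c\chi_j+d\chi_j\wedge d^ch)\\
&\ge-h\,dd^c\chi_j^4-\frac{16}M\chi_j^2\,d\chi_j\wedge d^c\chi_j .
\end{align*}
Therefore the smooth closed form $\sS=\Theta-dd^c(hV)$ satisfies
\[
\sS\ge\Theta-h\,dd^cV-\frac CM\,\omega^q,
\]
where $C$ depends only on $V$. Take $M>C/c'$, and then $t$ so small that $h\le c'$ on $\{|w|\ge c'\}$. By \eqref{eq:margin}, $\sS$ is positive on $\supp V\cap L$. Outside $\supp V$ it equals $\Theta$. Its support lies in $\supp\Theta$, its restriction to $Y$ is \eqref{eq:restr}, and it converges weakly to $\Theta$ as $t\to0$. So $\sS$ has all the required properties.
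\end{proof}

\section{Slices of Tropical Currents}
Let $X_\Sigma$ be any smooth toric variety; the torus itself is allowed. We call a closed set $F\subseteq X_\Sigma$ \emph{polyhedral} if, for each $\tau\in\Sigma$, we have $F\cap\cO_\tau=\Log_\tau^{-1}(F_\tau)$ for a finite union $F_\tau$ of rational polyhedra. By \eqref{eq:closure}, $\supp\oT_\cC$ is polyhedral.

\begin{lemma}\label{lem:poly}
Let $F$ be polyhedral, and let $Z$ be an analytic subset of an open set $\Omega\subseteq X_\Sigma$. If $F\cap Z$ contains no germ of a complex manifold of dimension $r+1$, then it is $r$-thin in $\Omega$. If $\dim F_\tau\le r$ for all $\tau$, then $F$ is $r$-thin.
\end{lemma}

\begin{proof}
Give each $F_\tau$ the structure of a rational polyhedral complex. For a cell $P$ of $F_\tau$, let $\zeta=(\zeta_1,\dots,\zeta_m)$ be the monomials on $\cO_\tau$ attached to $\aff(P)$. Then $\Log_\tau^{-1}(P^\circ)$ is open in $\{|\zeta_1|=\dots=|\zeta_m|=1\}$. Choose a finite filtration $Z\cap\cO_\tau=Z_0\supseteq Z_1\supseteq\cdots\supseteq\varnothing$ by analytic sets, such that each $Z_i\setminus Z_{i+1}$ is a manifold on which $\zeta$ has locally constant rank. The sets
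\[
\Log_\tau^{-1}(P^\circ)\cap(Z_i\setminus Z_{i+1})
\]
partition $F\cap Z$. Order the orbits by increasing dimension, the cells in each orbit by increasing dimension, and the pieces over each cell by decreasing $i$. Then every initial union of pieces is closed in $\Omega$.

At a point $a$ of a piece, consider the real and imaginary parts of local equations of the manifold $Z_i$, together with smooth extensions of the functions $\log|\zeta_j|$. They vanish on the piece, and the common kernel of their $\partial$-differentials is $T_aZ_i\cap\ker d\zeta(a)$. By the constant rank theorem, this is the tangent space of the complex manifold germ $Z_i\cap\{\zeta=\zeta(a)\}$, which lies in $F\cap Z$. So it has dimension at most $r$, and Lemma \ref{lem:strat} applies. For the last statement take $Z=X_\Sigma$; the germ then has dimension $\dim P$.
\end{proof}

\begin{theorem}\label{thm:trop}
Let $\cC$ be a tropical cycle of dimension $p<d$. Let $Y$ be a closed complex submanifold of codimension $k$ in an open set $\Omega\subseteq X_\Sigma$, where $1\le k\le p$, and put $r=p-k$. The following are equivalent.
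\begin{itemize}
\item[(a)] $K=Y\cap\supp\oT_\cC$ contains no germ of a complex manifold of dimension $r+1$.
\item[(b)] The product $\oT_\cC\wedge[Y]$ is admissible. Moreover, whenever $\sS_n\lto\oT_\cC$ with supports on an open subset of $\Omega$, the product $\sS_n\wedge[Y]$ is eventually admissible there and converges to $\oT_\cC\wedge[Y]$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:poly} and Theorem \ref{thm:thin}, (a) implies (b).

Conversely, suppose that $\oT_\cC\wedge[Y]$ is admissible and that (a) fails. Choose a coordinate ball in which $Y$ is linear and $K$ contains a closed complex submanifold $Z$ of dimension $r+1$ through the centre. On this ball, set
\[
\sR=\oT_\cC\wedge[Y]+dd^c|z|^2\wedge[Z].
\]
Let $\psi$ be a real test $(r,r)$-form on $Y$ in this ball, with $dd^c\psi$ weakly positive near $K$. Then $dd^c\psi|_Z$ is a non-negative form of top degree with integral zero, so it vanishes. Hence
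\[
\int_Zdd^c|z|^2\wedge\psi=\int_Z|z|^2\,dd^c\psi=0 .
\]
So $\sR$ satisfies condition (b) of Theorem \ref{thm:limits}, with $\sT=\sT'=\oT_\cC$. On a smaller concentric ball, we obtain smooth positive closed forms $\sS_n\lto\oT_\cC$ with supports, whose slices converge to $\sR\ne\oT_\cC\wedge[Y]$.
\end{proof}

For a rational affine subspace $B$, the largest dimension of a complex manifold germ in $T^B\cap\Log^{-1}(|\cC|)$ is $\dim(|\cC|\cap B)$. So, for $Y=T^B$ in the torus, (a) says exactly that $\cC$ and $B$ meet properly. In a compatible compactification, the boundary imposes no further condition. This is part of the next statement, which extends \cite[Theorems 6.6 and 6.9]{BD}.

\begin{corollary}
Let $\cC_1,\cC_2$ be tropical cycles of dimensions $p_1,p_2<d$. Suppose that $r=p_1+p_2-d\ge0$ and $\dim(|\cC_1|\cap|\cC_2|)\le r$. Let $X_\Sigma$ be the torus, or a smooth toric variety compatible with both cycles, and let $\sS_n\lto\oT_{\cC_1}$ with supports.
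\begin{itemize}
\item[(a)] If $\cC_2=B$ is an affine subspace, then $\sS_n\wedge[\overline T{}^B]\lto\oT_{\cC_1}\wedge[\overline T{}^B]$.
\item[(b)] If $\sS'_n\lto\oT_{\cC_2}$ with supports, then $\sS_n\wedge\sS_n'\lto\oT_{\cC_1}\wedge\oT_{\cC_2}$.
\end{itemize}
In both cases the products are eventually admissible.
\end{corollary}

\begin{proof}
Let $F=\supp\oT_{\cC_1}\cap\supp\oT_{\cC_2}$. By \eqref{eq:closure} and compatibility, $F_\tau$ is the union of the sets $\pi_\tau(\sigma_1)\cap\pi_\tau(\sigma_2)$, over the cells $\sigma_i\in\cC_i$ with $\tau\subseteq\rec(\sigma_i)$. If points $x_i\in\sigma_i$ have the same image, then $x_1+t_1=x_2+t_2$ for some $t_1,t_2\in\tau$. Thus $\pi_\tau(\sigma_1)\cap\pi_\tau(\sigma_2)=\pi_\tau(\sigma_1\cap\sigma_2)$, which has dimension at most $r$. By Lemma \ref{lem:poly}, $F$ is $r$-thin, and (b) follows from Corollary \ref{cor:product}.

In (a), the closure $\overline T{}^B$ meets only orbits with $\tau\subseteq H_B$. The monomials attached to $B$ therefore define a submersion near $\overline T{}^B$, and $\overline T{}^B$ is the submanifold $\{\zeta=1\}$. Its intersection with $\supp\oT_{\cC_1}$ lies in $F$, so Theorem \ref{thm:thin} applies.
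\end{proof}

\begin{remark}
On the torus, the limit in (b) is the current of the stable intersection $\cC_1\cdot\cC_2$. Indeed, take $w_i=\log(z_i'/z_i)$ as equations of the diagonal. The projection of $(\sT_{\cC_1}\otimes\sT_{\cC_2})\wedge\theta_\eps$ to the first factor is the product of $\sT_{\cC_1}$ with a smooth average of small translates of $\sT_{\cC_2}$. This converges to $\sT_{\cC_1\cdot\cC_2}$ by \cite[Proposition 2.6 and Theorem 5.13]{BD}.
\end{remark}

\begin{example}\label{ex}
Let $\cC$ be the union of the two coordinate axes of $\R^2$, and let $B=\{x_2=0\}$. Both are compatible with $\mathbb P^1\times\mathbb P^1$, and they do not meet properly. The currents $\frac1n[(z_1^n-1)(z_2^n-1)=0]$ converge to $\oT_\cC$ with supports. Given polynomials $g_n$ of degree $n$, the same is true of
\[
\sS_n=\frac1n\big[(z_1^n-1)(z_2^n-1)=c_n\,g_n(z_1)\big]
\]
when the constants $c_n\ne0$ are small enough. On $\overline T{}^B=\{z_2=1\}$ we have $\sS_n\wedge[\overline T{}^B]=\frac1n[g_n=0]$. So every probability measure on $\mathbb P^1$ occurs as a limit of these slices.
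\end{example}

\begin{thebibliography}{DNV18}
\bibitem[Ahn25]{Ahn25} T. Ahn, \emph{Intersection of positive closed currents}, arXiv:2503.06964.
\bibitem[Ahn26]{Ahn26} T. Ahn, \emph{Continuous local potential functionals and the Dinh--Sibony product}, arXiv:2607.25657.
\bibitem[BD25]{BD} F. Babaee and T.-C. Dinh, \emph{Continuity of the superpotentials and slices of tropical currents}, arXiv:2506.09828.
\bibitem[BDG26]{BDG} F. Babaee, T.-C. Dinh and D. Green-Tripp, \emph{B\'ezout inequalities and projection formulas for analytic and tropical currents}, arXiv:2612.20779.
\bibitem[BH17]{BH} F. Babaee and J. Huh, \emph{A tropical approach to a generalized Hodge conjecture for positive currents}, Duke Math. J. 166 (2017).
\bibitem[BeD20]{BeD} F. Berteloot and T.-C. Dinh, \emph{The Mandelbrot set is the shadow of a Julia set}, Discrete Contin. Dyn. Syst. 40 (2020).
\bibitem[BGS94]{BGS} J.-B. Bost, H. Gillet and C. Soul\'e, \emph{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc. 7 (1994).
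\bibitem[Cat84]{Cat} D. Catlin, \emph{Global regularity of the $\bar\partial$-Neumann problem}, Proc. Sympos. Pure Math. 41 (1984).
\bibitem[Dem12]{Dem} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.
\bibitem[DNV18]{DNV} T.-C. Dinh, V.-A. Nguy\^en and D.-V. Vu, \emph{Super-potentials, densities of currents and number of periodic points for holomorphic maps}, Adv. Math. 331 (2018).
\bibitem[DS05]{DS05} T.-C. Dinh and N. Sibony, \emph{Green currents for holomorphic automorphisms of compact K\"ahler manifolds}, J. Amer. Math. Soc. 18 (2005).
\bibitem[DS06]{DS06} T.-C. Dinh and N. Sibony, \emph{Geometry of currents, intersection theory and dynamics of horizontal-like maps}, Ann. Inst. Fourier 56 (2006).
\bibitem[DS09]{DS09} T.-C. Dinh and N. Sibony, \emph{Super-potentials of positive closed currents, intersection theory and dynamics}, Acta Math. 203 (2009).
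\bibitem[DS10]{DS10} T.-C. Dinh and N. Sibony, \emph{Super-potentials for currents on compact K\"ahler manifolds and dynamics of automorphisms}, J. Algebraic Geom. 19 (2010).
\bibitem[DS18]{DS18} T.-C. Dinh and N. Sibony, \emph{Density of positive closed currents, a theory of non-generic intersections}, J. Algebraic Geom. 27 (2018).
\bibitem[Fed69]{Fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.
\bibitem[FS95]{FS} J. E. Forn\ae ss and N. Sibony, \emph{Oka's inequality for currents and applications}, Math. Ann. 301 (1995).
\bibitem[MS15]{MS} D. Maclagan and B. Sturmfels, \emph{Introduction to tropical geometry}, Amer. Math. Soc., 2015.
\bibitem[OP13]{OP} B. Osserman and S. Payne, \emph{Lifting tropical intersections}, Doc. Math. 18 (2013).
\bibitem[OR13]{OR} B. Osserman and J. Rabinoff, \emph{Lifting nonproper tropical intersections}, Contemp. Math. 605 (2013).
\bibitem[Sib87]{Sib} N. Sibony, \emph{Une classe de domaines pseudoconvexes}, Duke Math. J. 55 (1987).
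\bibitem[Str10]{Str} E. J. Straube, \emph{Lectures on the $L^2$-Sobolev theory of the $\bar\partial$-Neumann problem}, European Math. Soc., 2010.
\end{thebibliography}
\end{document}
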